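\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\conv}{\star}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\inv}{^{-1}}
\newcommand{\lone}{\mathrm{L}^1}
\newcommand{\Lc}{\mathrm{L}}
\newcommand{\luc}{\mathrm{LUC}}
\newcommand{\gluc}{G^\mathrm{LUC}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

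\title[Factorisation beyond local compactness]%
{Factorisation of equicontinuous sets, nuclearity,
and convolution beyond locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle


\section{Introduction}
\label{s:intro}

Let $\luc(G)$ be the C*-algebra of bounded left uniformly continuous
functions on a topological group $G$. Its bounded uniformly
equicontinuous subsets, called equi-$\luc$ sets, define the UEB topology
on $\luc(G)^*$. Neufang, Pachl and Salmi~\cite{nps} proved that when $G$
is locally compact, every equi-$\luc$ set factorises through a single
function in $\lone(G)$, and that consequently the UEB topology is the
right multiplier topology. In this paper we extend both theorems to
groups without Haar measure. The role of $\lone(G)$ is taken by the
algebra $\Lc(G)$ of functionals on $\luc(G)$ whose right translates vary
continuously in norm. We characterise the topological groups on which
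the factorisation holds with Cohen's estimates
(Theorem~\ref{thm:factor}). For locally convex spaces we then find the
exact range of the two theorems: each of them holds if and only if the
space is nuclear (Theorem~\ref{thm:nuclear}). Thus they hold on the usual
spaces of test functions and distributions, and fail on every
infinite-dimensional normed space. In the last section we construct a
non-SIN group for which convolution on $\luc(G)^*$ is separately UEB
continuous, and jointly so on bounded sets (Theorem~\ref{thm:nonsin}).
This answers a question of Pachl and Stepr\=ans~\cite{ps} in the negative.

Once $\Lc(G)$ is known to have a suitable approximate identity, the
factorisation comes from Cohen's theorem, as do the simultaneous
factorisations of Sentilles and Taylor~\cite{st} and of de Jeu and
Jiang~\cite{dj}. On nuclear spaces we obtain the approximate identity
from Gaussian measures. The necessity of nuclearity is harder, and
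combines volume estimates with a coding argument of Khot and
Naor~\cite{kn}. The result on convolution rests on the combinatorics of
finite subsets of $\omega_2$ and is proved in ZFC.


\section{Preliminaries}
\label{s:prel}

Topological groups are Hausdorff, and $e$ denotes the identity.
Results in~\cite{nps} are cited by their numbers in the 2012 arXiv
version.

A set $\F$ of complex functions on $G$ is \emph{equi-$\luc$} if it is
bounded in the sup norm and for each $\epsilon>0$ some neighbourhood $U$
of $e$ satisfies
\[
\abs{f(ux)-f(x)}\le\epsilon \qquad (f\in\F,\ u\in U,\ x\in G).
\]
The space $\luc(G)$ consists of those $f$ for which $\{f\}$ is
equi-$\luc$. We write $\B$ for its closed unit ball and $\gluc$ for its
spectrum. The \emph{UEB topology} on $\luc(G)^*$ is generated by the
seminorms
\[
\norm{m}_\F=\sup_{f\in\F}\abs{m(f)},
\]
where $\F$ is equi-$\luc$. A \emph{mean} is a positive functional of norm
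one. The space $\M(G)$ of finite Radon measures is isometrically embedded
in $\luc(G)^*$, and $\delta_x$ is the point mass at $x$.

Put $L_xf(s)=f(xs)$ and $R_xf(s)=f(sx)$. Convolution on $\luc(G)^*$ is
given by
\[
R_nf(s)=n(L_sf),\qquad m\conv n(f)=m(R_nf).
\]
In particular $m\conv\delta_x(f)=m(R_xf)$. For $\mu\in\luc(G)^*$ write
$\rho_\mu(x)=\norm{\mu\conv\delta_x-\mu}$, and let
\[
\Lc(G)=\{\mu\in\luc(G)^*\mid \rho_\mu(x)\to0\text{ as }x\to e\}.
\]
This is a norm-closed subspace. For $\mu\in\Lc(G)$, $h\in\luc(G)$ and
$m\in\luc(G)^*$ define
\[
h\cdot\mu(x)=\mu(R_xh),\qquad \mu\diamond m(h)=m(h\cdot\mu).
\]
The second definition makes sense by part~(\ref{it:equi}) of the next
lemma.

\begin{lemma}\label{lem:L}
Let $G$ be a topological group and $\mu\in\Lc(G)$.
\begin{enumerate}
\item\label{it:equi}
The set $\HH\cdot\mu$ is equi-$\luc$ for every bounded $\HH\sub\luc(G)$.
\item\label{it:alg}
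With the product $\diamond$, the space $\Lc(G)$ is a Banach algebra, and
$\luc(G)$ is a right Banach $\Lc(G)$-module.
\item\label{it:abs}
The total variation $\abs{\mu}$ belongs to $\Lc(G)$.
\item\label{it:mult}
For $m\in\M(G)$ the map $\mu\mapsto\mu\diamond m$ is a right multiplier
of $\Lc(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(\ref{it:equi}) holds because
$\norm{h\cdot\mu}\le\norm{h}\,\norm{\mu}$ and
$\abs{h\cdot\mu(ux)-h\cdot\mu(x)}\le\norm{h}\rho_\mu(u)$.

From $R_{sx}=R_sR_x$ we get $R_x(h\cdot\mu)=(R_xh)\cdot\mu$. Hence for
$\nu\in\Lc(G)$ we have $\rho_{\mu\diamond\nu}\le\norm{\mu}\rho_\nu$ and
$(h\cdot\mu)\cdot\nu=h\cdot(\mu\diamond\nu)$. The last identity gives
$(\mu\diamond\nu)\diamond m=\mu\diamond(\nu\diamond m)$ for all
$m\in\luc(G)^*$, and (\ref{it:alg}) follows.

Since $R_x$ is a $*$-automorphism of $\luc(G)$, we have
$\abs{\mu}\conv\delta_x=\abs{\mu\conv\delta_x}$. So
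$\rho_{\abs{\mu}}\le\rho_\mu$, which proves (\ref{it:abs}).

Finally, $\rho_{\mu\conv\delta_x}(u)=\rho_\mu(xux\inv)$, so
$x\mapsto\mu\conv\delta_x$ is a bounded continuous map from $G$ to
$\Lc(G)$. Its Bochner integral with respect to $m\in\M(G)$ is
$\mu\diamond m$. Together with the associativity above, this
proves~(\ref{it:mult}).
\end{proof}

Say that $G$ is \emph{smoothable} if $\delta_e$ lies in the weak* closure
of the set of means in $\Lc(G)$.

When $G$ is locally compact, $\lone(G)$ is a closed subalgebra of
$\Lc(G)$, so $G$ is smoothable. In that case, for $\mu\in\lone(G)$, we
have $\mu\diamond m=\mu\conv m$, and $h\cdot\mu$ is the function
$\widetilde\mu\conv h$ of~\cite{nps}.

On all other groups $\Lc(G)\cap\M(G)=\{0\}$, by a classical argument of
Weil. Indeed, otherwise $\Lc(G)$ contains a Radon probability measure
$\mu$. If $K$ is compact, $\mu(K)>3/4$ and $\rho_\mu(x)<1/2$, then
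$Kx\inv$ meets $K$, so $K\inv K$ is a compact neighbourhood of $e$.
This is why we have to admit functionals that are not measures.


\section{Factorisation of equi-$\luc$ sets on smoothable groups}
\label{s:factor}

The first theorem shows that smoothability is exactly what is needed to
factorise equi-$\luc$ sets with the estimates familiar from Cohen's
theorem.

\begin{theorem}\label{thm:factor}
For a topological group $G$ the following are equivalent.
\begin{itemize}
\item[\textit{(a)}] $G$ is smoothable.
\item[\textit{(b)}] For every equi-$\luc$ set $\F$ and every $\epsilon>0$
there are $\mu\in\Lc(G)$ with $\norm{\mu}\le1$ and an equi-$\luc$ set
$\{h_f\mid f\in\F\}$ such that
\[
f=h_f\cdot\mu\quad\text{and}\quad\norm{h_f-f}\le\epsilon\qquad(f\in\F).
\]
\end{itemize}
In particular, on a smoothable group the equi-$\luc$ sets are precisely
the sets $\HH\cdot\mu$ with $\mu\in\Lc(G)$ and $\HH\sub\luc(G)$ bounded.
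\end{theorem}

We use the Cohen--Hewitt theorem in the following form
\cite[32.22]{hr}. Let $A$ be a Banach algebra with a right approximate
identity $(u_\alpha)$ of norm at most one, let $X$ be a right Banach
$A$-module, and let $z\in X$ satisfy $zu_\alpha\to z$. Then for every
$\epsilon>0$ we can write $z=ya$ with $y\in X$, $a\in A$, $\norm{a}\le1$
and $\norm{y-z}\le\epsilon$.

\begin{proof}
Assume (a), and let $(u_\alpha)$ be a net of means in $\Lc(G)$ converging
weak* to $\delta_e$. For a non-empty equi-$\luc$ set $\F$, the function
\[
d(s)=\sup\{\abs{f(sx)-f(x)}\mid f\in\F,\ x\in G\}
\]
is in $\luc(G)$ and vanishes at $e$. Therefore
\begin{equation}\label{eq:approx}
\sup_{f\in\F}\norm{f\cdot u_\alpha-f}\le u_\alpha(d)\to0 .
\end{equation}
Applying this to the set $\B\cdot\mu$, where $\mu\in\Lc(G)$, and
evaluating at $e$, we get $\norm{\mu\diamond u_\alpha-\mu}\to0$. So
$(u_\alpha)$ is a right approximate identity for $\Lc(G)$.

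Let $X$ be the Banach space of all families $(h_f)_{f\in\F}$ with
equi-$\luc$ range, normed by $\sup_f\norm{h_f}$. By Lemma~\ref{lem:L} it
is a right Banach $\Lc(G)$-module under the coordinatewise action. By
\eqref{eq:approx} the Cohen--Hewitt theorem applies to $z=(f)_{f\in\F}$,
and it yields~(b).

Assume (b). Given a neighbourhood $U$ of $e$ and $0<\epsilon<1$, choose
$\varphi\in\luc(G)$ with $0\le\varphi\le1$, $\varphi(e)=1$ and
$\varphi=0$ outside $U$. Write $\varphi=h\cdot\mu$ as in (b). Then
$\mu(h)=\varphi(e)=1$, so $\abs{\mu}(\varphi)\ge1-\epsilon$. The mean
$\nu=\abs{\mu}/\norm{\mu}$ is in $\Lc(G)$ and satisfies
$\nu(1-\varphi)\le\epsilon$. Hence
\[
\abs{\nu(g)-g(e)}\le\sup_{u\in U}\abs{g(u)-g(e)}+2\epsilon\norm{g}
\qquad(g\in\luc(G)),
\]
and (a) follows. The last assertion of the theorem combines (b) with
Lemma~\ref{lem:L}(\ref{it:equi}).
\end{proof}

In the first half of the proof $\Lc(G)$ may be replaced by any closed
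subalgebra containing the net $(u_\alpha)$. With $\lone(G)$ we recover
\cite[Theorem~1]{nps}. The proof in~\cite{nps} for non-compact groups
starts by placing $\F$ in the orbit closure of a single function. Whether
that can be done on every group that is not precompact is Pachl's open
question on ambitable groups~\cite{pachl:amb}; the proof above bypasses
that question and does not answer it.

We now give smoothable groups that are not locally compact.

\begin{example}
Let $G=\prod_{i\in I}G_i$, where all the $G_i$ are locally compact and
all but finitely many are amenable. Then $G$ is smoothable. To see this,
write $G_J$ for the product over $J\sub I$, and $x_J$ for the projection
of $x\in G$. Fix a finite set $J_0$ containing the indices of the
non-amenable factors, and a probability density $g\in\lone(G_{J_0})$. For
finite sets $J\sub I\sm J_0$ and $A\sub G$ and for $\eta>0$, Reiter's
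condition provides a probability density $r\in\lone(G_J)$ with
$\rho_r(x_J)<\eta$ for $x\in A$. Let $\mu$ be a weak* cluster point of
the measures $g\otimes r\otimes\delta_e$ as $J$ and $A$ increase and
$\eta\to0$. The functions that depend on finitely many coordinates are
dense in $\luc(G)$, so $\rho_\mu(x)\le\rho_g(x_{J_0})$ for all $x\in G$.
Thus $\mu\in\Lc(G)$. These means approach $\delta_e$ as $J_0$ increases
and the support of $g$ shrinks to the identity. \qed
\end{example}

From now on a locally convex space $E$ is real, and is regarded as a
group under addition. For a seminorm $p$ write
$B_p=\{x\in E\mid p(x)\le1\}$. The Kolmogorov diameters are
\[
d_n(B_q,B_p)=\inf\{t>0\mid B_q\sub tB_p+Y
\text{ for a subspace $Y$ with }\dim Y\le n\}.
\]
We need two standard facts; see \cite[Chapters 4 and 9]{pietsch}.
\begin{itemize}
\item[(N1)] If $E$ is nuclear, then for every continuous seminorm $p$
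there are a continuous Hilbertian seminorm $q$, linear functionals $a_j$
with $\abs{a_j}\le q$, and $\lambda_j\ge0$ with $\sum_j\lambda_j<\infty$,
such that $p\le\sum_j\lambda_j\abs{a_j}$.
\item[(N2)] (Mityagin) If for every continuous seminorm $p$ there is a
continuous seminorm $q$ with $d_{n-1}(B_q,B_p)\le1/n$ for all $n\ge1$,
then $E$ is nuclear.
\end{itemize}

Gaussian measures that are quasi-invariant under a nuclear space are
classical~\cite{umemura}, but in infinite dimensions they live on a
larger space. We use a finitely additive substitute on $E$ itself.

\begin{theorem}\label{thm:gauss}
Every nuclear locally convex space $E$ is smoothable.
\end{theorem}

\begin{proof}
Take a continuous seminorm $p$ and $\epsilon>0$, and apply (N1). After
rescaling $q$ and the $a_j$ we may assume $\sum_j\lambda_j\le\epsilon$.

For each non-empty finite set $A\sub E$ choose a Euclidean norm
$\abs{\cdot}_A\ge q$ on the span of $A$ such that
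$\abs{x}_A\le q(x)+1/\abs{A}$ for $x\in A$. Let $\gamma_A$ be the
standard Gaussian measure of this norm. Each $a_j$ has variance at most
one under $\gamma_A$, so $\int p\,\mathrm{d}\gamma_A\le\epsilon$. The
derivative of the Gaussian density in the direction $x$ has $\lone$ norm
at most $\abs{x}_A$, so
\[
\norm{\gamma_A\conv\delta_x-\gamma_A}\le q(x)+1/\abs{A}\qquad(x\in A).
\]
Let $\mu_{p,\epsilon}$ be a weak* cluster point of the net $(\gamma_A)$.
It is a mean with $\rho_{\mu_{p,\epsilon}}\le q$, hence it is in
$\Lc(E)$, and $\mu_{p,\epsilon}(\min(1,p))\le\epsilon$. For
$g\in\luc(E)$ it follows that
\[
\abs{\mu_{p,\epsilon}(g)-g(0)}\le
\sup_{x\in B_p}\abs{g(x)-g(0)}+2\epsilon\norm{g}.
\]
So $\mu_{p,\epsilon}\to\delta_0$ weak* as $p$ increases and
$\epsilon\to0$.
\end{proof}


\section{Right multiplier topology and nuclearity}
\label{s:nuclear}

In view of Lemma~\ref{lem:L}(\ref{it:mult}), we call the topology
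generated by the seminorms $m\mapsto\norm{\mu\diamond m}$,
$\mu\in\Lc(G)$, the \emph{right multiplier topology}. The duality
argument of \cite[Theorem~3]{nps} now applies to all smoothable groups.

\begin{theorem}\label{thm:mult}
If $G$ is smoothable, then the UEB topology and the right multiplier
topology are equal on $\luc(G)^*$, and hence on $\M(G)$.
\end{theorem}

\begin{proof}
For $\mu\in\Lc(G)$ we have
$\norm{\mu\diamond m}=\norm{m}_{\B\cdot\mu}$, and $\B\cdot\mu$ is
equi-$\luc$. In the other direction, if $\F=\HH\cdot\mu$ with
$\HH\sub c\B$, then $\norm{m}_\F\le c\norm{\mu\diamond m}$.
\end{proof}

For locally convex spaces there is a converse that assumes neither
Cohen's estimates nor an approximate identity. Its last condition does
not even involve convolution, so no other $\lone$ space could replace
$\Lc(E)$ with better effect.

\begin{theorem}\label{thm:nuclear}
For a locally convex space $E$ the following are equivalent.
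\begin{itemize}
\item[\textit{(a)}] $E$ is nuclear.
\item[\textit{(b)}] $E$ is smoothable.
\item[\textit{(c)}] Every equi-$\luc$ set on $E$ has the form
$\HH\cdot\mu$ with $\mu\in\Lc(E)$ and $\HH\sub\luc(E)$ bounded.
\item[\textit{(d)}] The UEB topology and the right multiplier topology
are equal on $\M(E)$.
\item[\textit{(e)}] On the finitely supported measures on $E$, the UEB
topology is generated by a family of seminorms $m\mapsto\norm{Sm}$, where
each $S$ is a linear map into an $\lone$ space.
\end{itemize}
\end{theorem}

Theorems \ref{thm:gauss} and~\ref{thm:factor} give
(a)$\Rightarrow$(b)$\Rightarrow$(c), and the proof of
Theorem~\ref{thm:mult} gives (c)$\Rightarrow$(d). The dual of a
commutative C*-algebra is isometric to an $\lone$ space, so
(d)$\Rightarrow$(e). It remains to prove (e)$\Rightarrow$(a).

A related obstruction for infinite-dimensional normed spaces, concerning
$\ell^1$-continuous partitions of unity, was found by
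Zahradn\'{\i}k~\cite{zahradnik}. Condition (e) is also close to the
problem of embedding transportation cost metrics in $\lone$, for which
see \cite{kn} and~\cite{gory}. We borrow from Khot and Naor~\cite{kn} the
idea of testing an embedding on the uniform measures of the cosets of a
code. The next lemma is their Poincar\'e inequality, written for a
general finite field.

\begin{lemma}\label{lem:code}
Let $\FF$ be a finite field, $1\le d\le n$, and $C$ a subgroup of $\FF^n$
whose projection to any $d$ coordinates is surjective. Let $\Phi$ be a
map from $\FF^n$ to an $\lone$ space that is constant on the cosets
of~$C$. Suppose that $\norm{\Phi(a)-\Phi(a')}\le\eta$ whenever $a$ and
$a'$ differ in one coordinate. Then for independent uniformly distributed
$a,b\in\FF^n$,
\[
\Ex\norm{\Phi(a)-\Phi(b)}\le n\eta/d .
\]
\end{lemma}

\begin{proof}
Obtain $a'$ from $a$ by choosing a coordinate uniformly at random and
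resampling it. For a character $\chi$ of the additive group $\FF^n$, let
$w(\chi)$ be the number of coordinates on which $\chi$ depends. If
$u\colon\FF^n\to\RR$ is constant on the cosets of $C$ and
$\hat u(\chi)\ne0$, then $\chi$ is trivial on $C$, so either $\chi=1$ or
$w(\chi)>d$. Hence
\[
\Ex\abs{u(a)-u(b)}^2=2\sum_{\chi\ne1}\abs{\hat u(\chi)}^2
\le\frac{n}{d}\cdot2\sum_\chi\frac{w(\chi)}{n}\abs{\hat u(\chi)}^2
=\frac{n}{d}\Ex\abs{u(a)-u(a')}^2 .
\]
When $u$ takes only the values $0$ and $1$, this reads
\[
\Ex\abs{u(a)-u(b)}\le\frac nd\Ex\abs{u(a)-u(a')}.
\]
Integrating over level sets extends the last inequality to real $u$, and
averaging over $\re(zu)$, $\abs{z}=1$, extends it to complex $u$. Apply
it to $a\mapsto\Phi(a)(\omega)$ and integrate with respect to $\omega$.
\end{proof}

\begin{lemma}\label{lem:volume}
Suppose that $E$ satisfies condition (e) of Theorem~\ref{thm:nuclear}.
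For every continuous seminorm $p$ there is a continuous seminorm
$q\ge p$ such that
\[
\Bigl(\frac{\vol(B_q\cap X)}{\vol(B_p\cap X)}\Bigr)^{1/n}\le n^{-1/4}
\]
for every $n\ge1$ and every $n$-dimensional subspace $X\sub E$ on which
$p$ is a norm.
\end{lemma}

\begin{proof}
Let $\F$ be the equi-$\luc$ set of all functions $E\to[0,1]$ that are
$1$-Lipschitz for $p$. A multiple of a finite $\ell^1$ sum of the maps in
(e) is a linear map $S$ into an $\lone$ space such that
$\norm{m}_\F\le\norm{Sm}$ for all finitely supported~$m$. Since
$m\mapsto\norm{Sm}$ is UEB continuous, there is a continuous seminorm
$q\ge p$ with
\begin{equation}\label{eq:S}
\norm{S(\delta_s-\delta_t)}\le1/8\quad\text{ whenever }q(s-t)\le1 .
\end{equation}
It suffices to prove the required inequality up to an absolute constant
factor, which can then be absorbed in $q$.

Fix $X$. Identify it with $\RR^n$ in such a way that $K=B_q\cap X$ has
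volume one and $\int_Kxx^{\mathrm T}\,\mathrm{d}x=\sigma^2I$ for some
$\sigma>0$. Among the sets of volume one, $\int\abs{x}^2\,\mathrm{d}x$ is
smallest for the centred Euclidean ball, whose radius is of order
$\sqrt n$. So $\sigma$ is bounded below by a positive absolute constant.
For independent uniformly distributed points $x_i\in K$, expanding the
determinant gives $\Ex\det(x_1,\dots,x_n)^2=n!\,\sigma^{2n}$. We can
therefore fix $x_1,\dots,x_n\in K$ such that
$D=\abs{\det(x_1,\dots,x_n)}$ satisfies the Dvoretzky--Rogers type bound
\begin{equation}\label{eq:lower}
D^{1/n}\ge c\sqrt n\,\vol(B_q\cap X)^{1/n},
\end{equation}
with an absolute constant $c>0$.

Next we bound $D$ from above. Let $k$ be the power of two with
$n<k\le2n$, let $\FF$ be the field with $k$ elements, and put
$d=\lceil n/4\rceil$. Choose distinct $t_1,\dots,t_n\in\FF$ and form the
Reed--Solomon code
\[
C=\{(P(t_1),\dots,P(t_n))\mid P\in\FF[t],\ \deg P<d\}.
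\]
By interpolation, $C$ has $k^d$ elements and projects onto any $d$
coordinates. Take any bijection
$\iota\colon\FF\to\{0,1/k,\dots,(k-1)/k\}$, and for $a\in\FF^n$ define
\[
\varphi(a)=\sum_{i=1}^n\iota(a_i)x_i,\qquad
m_a=k^{-d}\sum_{z\in C}\delta_{\varphi(a+z)} .
\]
If $a$ and $a'$ differ in one coordinate, then
$q(\varphi(a+z)-\varphi(a'+z))\le1$ for every $z$, so
$\norm{Sm_a-Sm_{a'}}\le1/8$ by~\eqref{eq:S}. By Lemma~\ref{lem:code},
\[
\Ex\norm{m_a-m_b}_\F\le\Ex\norm{Sm_a-Sm_b}\le1/2 .
\]

The function $f_b=\min(1,\dist_p(\,\cdot\,,\varphi(b+C)))$ is in $\F$,
and $m_b(f_b)=0$. Hence $\Ex f_b(\varphi(a))=\Ex m_a(f_b)\le1/2$. So with
probability at least $1/2$ some $z\in C$ satisfies
$p(\varphi(a)-\varphi(b+z))<1$. By the union bound, the event
$p(\varphi(a)-\varphi(b))<1$ has probability at least $k^{-d}/2$. Thus
for some $a$ the set $\varphi(a)+B_p$ contains at least $k^{n-d}/2$ of
the points $\varphi(b)$.

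The cell $Q=\{\sum_is_ix_i\mid0\le s_i<1/k\}$ has volume $Dk^{-n}$ and is
contained in $B_q\sub B_p$, because $k>n$. Its translates $\varphi(b)+Q$
are pairwise disjoint, and at least $k^{n-d}/2$ of them lie in
$\varphi(a)+2B_p$. It follows that $D\le2^{n+1}k^d\vol(B_p\cap X)$.
As $k^{d/n}\le(2n)^{1/4+1/n}\le3n^{1/4}$, we get
\[
D^{1/n}\le12\,n^{1/4}\vol(B_p\cap X)^{1/n}.
\]
Comparison with~\eqref{eq:lower} finishes the proof.
\end{proof}

\begin{proof}[Proof of (e)$\Rightarrow$(a) in Theorem~\ref{thm:nuclear}]
Let $p$ be a continuous seminorm. Eight successive applications of
Lemma~\ref{lem:volume} give a continuous seminorm $q\ge p$ for which its
conclusion holds with $n^{-2}$ in place of $n^{-1/4}$.

Suppose that $0<t<d_{n-1}(B_q,B_p)$. Choose recursively
$x_1,\dots,x_n\in B_q$ such that the $p$-distance from $x_i$ to the span
of $x_1,\dots,x_{i-1}$ exceeds $t$. By the Hahn--Banach theorem there are
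linear functionals $a_i$ with $\abs{a_i}\le p$, $a_i(x_i)>t$ and
$a_i(x_j)=0$ for $j<i$. The map $T=(a_1,\dots,a_n)$ is an isomorphism
from the span $X$ of the $x_i$ onto $\RR^n$, and in particular $p$ is a
norm on $X$. Now $T(B_p\cap X)\sub[-1,1]^n$, whereas $T(B_q\cap X)$
contains the convex hull of the points $\pm Tx_i$, whose volume is at
least $2^nt^n/n!$. Hence $t/n\le t/(n!)^{1/n}\le n^{-2}$. This shows that
$d_{n-1}(B_q,B_p)\le1/n$, and $E$ is nuclear by (N2).
\end{proof}

We do not know whether conditions (b), (c) and (d) of
Theorem~\ref{thm:nuclear} remain equivalent for all abelian topological
groups.


\section{Continuity of convolution without the SIN property}
\label{s:conv}

Recall that $G$ is a SIN group if the conjugation-invariant
neighbourhoods of $e$ form a base. By \cite[Theorem~7]{nps}, convolution
is then jointly UEB continuous on $\luc(G)^*\times B$ for every
norm-bounded $B\sub\luc(G)^*$. Pachl and Stepr\=ans~\cite{ps} showed that
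joint UEB continuity on the whole of $\luc(G)^*$ is equivalent to the SIN
property. They also showed that even separate continuity fails if $G$ has
a non-SIN subgroup that is locally compact or metrizable. For such $G$
they found $m\in\gluc$ for which $x\mapsto m\conv x$ is discontinuous as
a map from the completion $\widehat G$ of $G$ in its right uniformity to
$\gluc$, and they asked whether such an $m$ exists for every non-SIN
group. Their proof passes through the implication from the equality of
the bounded left and right uniformly continuous functions to the SIN
property, which Peng, Xie and Yang~\cite{pxy} have since established for
all topological groups. The answer to the question is nevertheless
negative.

\begin{theorem}\label{thm:nonsin}
There is a metabelian topological group $G$ that is not SIN, such that
convolution is separately UEB continuous on $\luc(G)^*$ and jointly UEB
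continuous on $\luc(G)^*\times B$ for every norm-bounded
$B\sub\luc(G)^*$.
\end{theorem}

The UEB and weak* topologies agree on $\widehat G$
\cite[Corollary~6.13]{pachl:book}, so the theorem has the following
consequence.

\begin{corollary}
There is a non-SIN group $G$ such that $x\mapsto m\conv x$ is continuous
from $\widehat G$ to $\gluc$ for every $m\in\gluc$.
\end{corollary}

We first show that the two kinds of continuity in
Theorem~\ref{thm:nonsin} are equivalent on every group. The reason is
that the UEB topology is a mixed topology, a point of view due to Cooper
and Schachermayer~\cite{cs} in the case of uniform measures.

\begin{lemma}\label{lem:mixed}
For a topological group $G$ and $m_0\in\luc(G)^*$ the following are
equivalent.
\begin{itemize}
\item[\textit{(a)}] The map $n\mapsto m_0\conv n$ is UEB continuous on
$\luc(G)^*$.
\item[\textit{(b)}] For every norm-bounded $B\sub\luc(G)^*$ and
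$n_0\in B$, convolution on $\luc(G)^*\times B$ is jointly UEB continuous
at $(m_0,n_0)$.
\item[\textit{(c)}] For every equi-$\luc$ set $\F$ and $\epsilon>0$ there
is an equi-$\luc$ set $\K$ with
\[
\norm{m_0\conv n}_\F\le\norm{n}_\K+\epsilon\norm{n}
\qquad(n\in\luc(G)^*).
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $\F$ is equi-$\luc$ and $B$ is bounded, then
$\F'=\{R_nf\mid f\in\F,\ n\in B\}$ is equi-$\luc$ \cite[Lemma~6]{nps}.
For $n\in B$ we have
\begin{equation}\label{eq:joint}
\norm{m\conv n-m_0\conv n_0}_\F\le
\norm{m-m_0}_{\F'}+\norm{m_0\conv(n-n_0)}_\F ,
\end{equation}
so (a) implies (b). If (b) holds, take for $B$ the unit ball and $n_0=0$.
This gives an equi-$\luc$ set $\K$ such that
$\norm{m_0\conv n}_\F\le\epsilon$ whenever $\norm{n}\le1$ and
$\norm{n}_\K\le\epsilon$, and (c) follows by homogeneity.

Assume (c), fix $\F$, and write $s(n)=\norm{m_0\conv n}_\F$. Then
$s(n)\le c\norm{n}$ for some constant $c$. For $j\ge0$ choose $\K_j$ as
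in (c) for $\epsilon=4^{-j}$; we may take these sets absolutely convex
and increasing. The set
\[
\K=\bigcup_{j\ge0}2^j(\K_{j+1}\cap4^{-j}\B)
\]
is equi-$\luc$, since its $j$th part is equi-$\luc$ and lies in
$2^{-j}\B$.

Suppose that $\norm{n}_\K\le1$. If $g_j$ is the Minkowski functional of
$\K_{j+1}$, then $\abs{n(h)}\le2^{-j}g_j(h)+2^j\norm{h}$ on the span of
$\K_{j+1}$. By the Hahn--Banach theorem we can write $n=a_j+b_j$ in
$\luc(G)^*$, where
\[
\norm{a_j}_{\K_{j+1}}\le2^{-j},\qquad\norm{b_j}\le2^j .
\]
When $2^j\ge\norm{n}$ we take $a_j=0$ and $b_j=n$. Since
$b_j-b_{j-1}=a_{j-1}-a_j$, the choice of $\K_j$ gives
\[
s(b_j-b_{j-1})\le2^{1-j}+2^{-j}+4^{-j}(2^j+2^{j-1})\le5\cdot2^{-j}.
\]
Summing over $j\ge1$ we get $s(n)\le s(b_0)+5\le c+5$. So $s$ is UEB
continuous, which proves~(a).
\end{proof}

Let $\Gamma$ be the group of finite subsets of $\omega_2$, with symmetric
difference written as~$+$. An ordinal is identified with the set of its
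predecessors. The topology of our group will be defined by the weights
$\theta^{\abs{\gamma\sm\alpha}}$ on $\Gamma$. No multiple of one such
weight dominates all the translates of another, but the next lemma shows
that it can dominate many averages of translates. For the $\Delta$-system
lemma and Fodor's pressing down lemma see~\cite{jech}.

\begin{lemma}\label{lem:average}
Let $\lambda$ be a finitely additive probability measure on all subsets
of $\Gamma$, let $\alpha<\omega_2$ and $0<\theta<1$. There is
$\beta<\omega_2$ such that every $Y\sub\Gamma$ with $\lambda(Y)>0$
contains elements $y_1,\dots,y_r$ for which
\begin{equation}\label{eq:average}
\frac1r\sum_{i=1}^r\theta^{\abs{(\gamma+y_i)\sm\alpha}}
\le2\,\theta^{\abs{\gamma\sm\beta}/2}\qquad(\gamma\in\Gamma).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\alpha=0$. The general case follows by applying this
case to the image of $\lambda$ under the homomorphism
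$y\mapsto y\sm\alpha$, and increasing $\beta$ so that $\beta\ge\alpha$.

Call $Y$ \emph{$\beta$-good} if it contains a sequence $y_i=R\cup P_i$,
$i=1,2,\dots$, where the sets $R,P_1,P_2,\dots$ are pairwise disjoint and
\[
\abs{P_1}=\abs{P_2}=\dots\ge\abs{R\sm\beta}.
\]
The $P_i$ may be empty. Such a sequence satisfies \eqref{eq:average} for
large $r$. Indeed, let $s=\abs{y_i}$. If $\abs{\gamma}\ge2s$, then
$\abs{\gamma+y_i}\ge\abs{\gamma}/2$ for all $i$, which suffices. If
$\abs{\gamma}<2s$, then $\gamma$ meets fewer than $2s$ of the sets $P_i$,
and for all other $i$
\[
\abs{\gamma+y_i}=\abs{\gamma+R}+\abs{P_i}
\ge\abs{\gamma\sm\beta}-\abs{R\sm\beta}+\abs{P_i}\ge\abs{\gamma\sm\beta}.
\]
The average is then at most $\theta^{\abs{\gamma\sm\beta}}+2s/r$, and it
is enough that $2s/r\le\theta^s$.

Next we claim that if $Y$ is not $\beta$-good, then there is a countable
$C\sub\omega_2$ with
\begin{equation}\label{eq:C}
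\abs{y\sm C}<\abs{(y\cap C)\sm\beta}\qquad(y\in Y).
\end{equation}
If there is no such $C$, choose recursively $y_\xi\in Y$ for
$\xi<\omega_1$ such that
\[
\abs{y_\xi\sm A_\xi}\ge\abs{(y_\xi\cap A_\xi)\sm\beta},
\quad\text{ where }A_\xi=\bigcup_{\zeta<\xi}y_\zeta .
\]
By the $\Delta$-system lemma there are $\xi_0<\xi_1<\dotsb$ such that the
sets $y_{\xi_i}$ have the same size and any two of them have the same
intersection $R$. For $i\ge1$ we have $R\sub y_{\xi_i}\cap A_{\xi_i}$, so
$\abs{y_{\xi_i}\sm R}\ge\abs{y_{\xi_i}\sm A_{\xi_i}}\ge\abs{R\sm\beta}$.
Thus $Y$ is $\beta$-good, and the claim is proved.

Now suppose that the lemma is false. Then for every $\beta<\omega_2$ some
set $Y_\beta$ with $\lambda(Y_\beta)>0$ is not $\beta$-good. Let
$C_\beta$ be the corresponding countable set in~\eqref{eq:C}. If $\beta$
has cofinality $\omega_1$, then $C_\beta\cap\beta$ is bounded in $\beta$.
By Fodor's lemma there is $\eta<\omega_2$ such that
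$C_\beta\cap\beta\sub\eta$ for unboundedly many $\beta>\eta$. Among these
ordinals choose recursively a set $W$ of order type $\omega_1$ such that
$C_\beta\sub\beta'$ whenever $\beta<\beta'$ are in $W$.

For $\beta<\beta'$ in $W$, the set $C_\beta\sm\beta$ is disjoint from
$C_{\beta'}$, and $C_{\beta'}\sm\beta'$ is disjoint from $C_\beta$. An
element $y\in Y_\beta\cap Y_{\beta'}$ would therefore satisfy
\[
\abs{y\sm C_\beta}<\abs{(y\cap C_\beta)\sm\beta}
\le\abs{y\sm C_{\beta'}}<\abs{(y\cap C_{\beta'})\sm\beta'}
\le\abs{y\sm C_\beta}.
\]
So the uncountably many sets $Y_\beta$, $\beta\in W$, are pairwise
disjoint. They all have positive measure, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsin}]
Let $N$ be the real vector space $\ell^1(\Gamma)$ with the topology given
by the directed family of norms
\[
p_{\alpha,\theta}(v)=\sum_{\gamma\in\Gamma}
\theta^{\abs{\gamma\sm\alpha}}\abs{v(\gamma)}
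\qquad(\alpha<\omega_2,\ 0<\theta<1).
\]
The discrete group $\Gamma$ acts on $N$ by
$\tau_yv(\gamma)=v(\gamma+y)$. Each $\tau_y$ is continuous, as
$p_{\alpha,\theta}(\tau_yv)\le\theta^{-\abs{y}}p_{\alpha,\theta}(v)$.
Hence $G=N\rtimes\Gamma$ is a metabelian topological group in which $N$
is open. If $\pi\colon G\to\Gamma$ is the quotient map, then
$gvg\inv=\tau_{\pi(g)}v$ for $g\in G$ and $v\in N$.

The unit vectors $1_\gamma\in N$ are all conjugate in $G$, and
$p_{\alpha,\theta}(1_\gamma)=\theta^{\abs{\gamma\sm\alpha}}$ can be made
arbitrarily small. So every invariant neighbourhood of the identity
contains $1_\emptyset$, and $G$ is not SIN.

By Lemma~\ref{lem:mixed} and~\eqref{eq:joint}, it remains to verify
condition (c) of that lemma for every $m_0\in\luc(G)^*$. The means span
$\luc(G)^*$, so let $m_0$ be a mean. The formula
$\lambda(Y)=m_0(1_{\pi\inv(Y)})$ defines a finitely additive probability
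measure on $\Gamma$.

Take an equi-$\luc$ set $\F\sub\B$ and $\epsilon>0$. There are $\alpha$,
$\theta$ and $M>0$ such that
\[
\abs{f(vx)-f(x)}\le\epsilon+Mp_{\alpha,\theta}(v)
\qquad(f\in\F,\ v\in N,\ x\in G).
\]
Let $\beta$ be given by Lemma~\ref{lem:average}, and put
$q=2Mp_{\beta,\sqrt\theta}$. The set
\[
\K=\{k\in2\B\mid\abs{k(vx)-k(x)}\le2q(v)\text{ for }v\in N,\ x\in G\}
\]
is equi-$\luc$. Fix $n\in\luc(G)^*$ and $f\in\F$, and write
\[
c=\norm{n}_\K+2\epsilon\norm{n},\qquad Z=\{g\in G\mid\re R_nf(g)>c\}.
\]

We show that $\lambda(\pi(Z))=0$. Otherwise there are $g_1,\dots,g_r\in Z$
such that the elements $y_i=\pi(g_i)$ satisfy \eqref{eq:average}. Put
$h=\frac1r\sum_iL_{g_i}f$. Since $g_ivx=(\tau_{y_i}v)g_ix$, we obtain
\[
\abs{h(vx)-h(x)}\le\epsilon+\frac Mr\sum_{i=1}^r
p_{\alpha,\theta}(\tau_{y_i}v)\le\epsilon+q(v)
\qquad(v\in N,\ x\in G).
\]
Let $h_1$ and $h_2$ be the real and imaginary parts of $h$, and set
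\[
k_j(x)=\inf_{v\in N}\bigl(h_j(vx)+q(v)\bigr)\qquad(j=1,2).
\]
Then $\norm{k_j}\le1$, $h_j-\epsilon\le k_j\le h_j$ and
$\abs{k_j(vx)-k_j(x)}\le q(v)$. So $h$ is within $2\epsilon$ of the
function $k_1+\mathrm{i}k_2\in\K$, whence $\abs{n(h)}\le c$. But
$\re n(h)=\frac1r\sum_i\re R_nf(g_i)>c$, a contradiction.

Since $\re R_nf\le c+\norm{n}1_{\pi\inv(\pi(Z))}$ on $G$, it follows that
$\re\bigl(m_0\conv n(f)\bigr)\le c$. Multiplying $n$ by scalars of
modulus one and taking the supremum over $f\in\F$, we conclude that
\[
\norm{m_0\conv n}_\F\le\norm{n}_\K+2\epsilon\norm{n}
\qquad(n\in\luc(G)^*).
\]
As $\epsilon$ was arbitrary, this is condition (c).
\end{proof}

We do not have an intrinsic description of the groups for which
convolution on $\luc(G)^*$ is separately UEB continuous.


\end{document}
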